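# On inversion-critical tournaments, dijoins and cycle packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** To invert a set of vertices of an oriented graph $D$ is to reverse every arc it induces. The least number of inversions that leave no directed cycle is the inversion number $\operatorname{inv}(D)$. A tournament is $k$-inversion-critical if its inversion number is $k$ and drops whenever a vertex is deleted. We prove that the largest order $m_k$ of such a tournament satisfies $(k+2)^2/4<m_k\le (k+2)(k+3)/2$. No upper bound was known for any $k\ge 3$.

Our method also shows that the dijoin conjecture, although false, holds up to the optimal factor $2$ for any number of oriented graphs. We further prove that $\operatorname{inv}(D)\le 8\nu(D)+1$, where $\nu$ is the cycle packing number. This confirms, in a stronger form, the $O(\nu\log\nu)$ bound conjectured by Bang-Jensen, Costa Ferreira da Silva and Havet. Finally, for tournaments, we give a randomized constant-factor approximation algorithm and decide whether $\operatorname{inv}(T)\le k$ in time $2^{O(k\log k)}n^{O(1)}$.

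## 1 Introduction

We follow the notation of [4]. In particular, $[k]=\{1,\dots,k\}$, and $N^-(v)$ and $N^-[v]$ are the open and closed in-neighbourhoods of $v$.

Let $D$ be an oriented graph. **Inverting** $X\subseteq V(D)$ reverses all arcs of $D\langle X\rangle$. A family of sets is **decycling** if inverting its members in turn makes $D$ acyclic. The smallest size of such a family is the **inversion number** $\operatorname{inv}(D)$.

This parameter was studied for tournaments by Belkhechine et al. [8] and for all oriented graphs by Bang-Jensen, Costa Ferreira da Silva and Havet [4]. Several questions of [4] have since been answered [1, 2, 5, 12]. We address three that remain: how large a minimal obstruction can be, how much additivity survives under dijoins, and how the inversion number depends on the number of disjoint cycles.

### 1.1 Maximum order of an inversion-critical tournament

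A tournament $T$ is **$k$-inversion-critical** if $\operatorname{inv}(T)=k$ and every proper subtournament has a smaller inversion number. Belkhechine et al. [8] proved that there are finitely many of them for each $k$, but their proof gives no bound on the largest order $m_k$ of such a tournament. Finding a bound is Problem 1.14 of [4]. Alon et al. [1] raised the question again, noting that none was known beyond the values $m_1=3$ and $m_2=6$.

Our main result determines $m_k$ up to a factor $2+o(1)$.

**Theorem 1.1.** *For every positive integer $k$,*
$$\frac{(k+2)^2}{4}<m_k\le\frac{(k+2)(k+3)}{2}.$$

Thus the inversion number $k$ of any tournament is already attained on $O(k^2)$ of its vertices. The first two values of $m_k$, and the close relation between inversions and matrix rank, might suggest that $O(k)$ vertices suffice. The lower bound shows that they do not. We leave the constant open.

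**Problem 1.2.** Does $m_k/k^2$ converge, and if so to which value?

### 1.2 Inversion number of dijoins

The **dijoin** $D_1\to\dots\to D_\ell$ consists of disjoint copies of $D_1,\dots,D_\ell$ and all arcs from $D_i$ to $D_j$ for $i<j$. Its inversion number is at most $\sum_i\operatorname{inv}(D_i)$, and equality was conjectured in [4].

Pouzet, Si Kaddour and Thatte [14] proved equality when every $D_i$ is the directed triangle $\vec C_3$. Further cases in which factors have inversion number at most $2$ are treated in [1, 6, 17]. The conjecture was disproved in [1] and [2]. Behague and Cromwell [5] then found, for every $\varepsilon>0$, tournaments with arbitrarily large inversion numbers such that
$$\operatorname{inv}(D_1\to D_2)\le(\tfrac12+\varepsilon)\big(\operatorname{inv}(D_1)+\operatorname{inv}(D_2)\big).$$

For $\ell$ factors, monotonicity only guarantees a fraction $1/\ell$ of the sum. We show that the loss does not grow with $\ell$.

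**Theorem 1.3.** *If none of the oriented graphs $D_1,\dots,D_\ell$ is acyclic, then*
$$\operatorname{inv}(D_1\to\dots\to D_\ell)\ \ge\ \sum_{i=1}^{\ell}\frac{\operatorname{inv}(D_i)+1}{2}.$$

By [5], the constant $1/2$ is best possible for every $\ell\ge2$. The theorem contains the result of [14]. It also contains the theorem of Behague et al. [7] that $\operatorname{inv}(D_1\to D_2)>\operatorname{inv}(D_1)$ whenever $\operatorname{inv}(D_1)=\operatorname{inv}(D_2)\ge1$.

### 1.3 Inversion versus cycle packing

Let $\nu(D)$ be the maximum number of vertex-disjoint directed cycles of $D$, and let $\tau(D)$ be the minimum number of vertices meeting all directed cycles. Reed et al. [15] proved that there is a least function $f$ such that $\nu(D)\le k$ implies $\tau(D)\le f(k)$.

Let $g(k)$ be the largest inversion number of an oriented graph with $\nu\le k$. It is shown in [4] that $g\le 2f$, and conjectured that $g(k)=O(k\log k)$ [4, Conjecture 1.7]. We prove that $g$ is linear.

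**Theorem 1.4.** *Every oriented graph $D$ satisfies $\operatorname{inv}(D)\le 8\nu(D)+1$.*

Some tournaments of order $n$ have inversion number $(1-o(1))n$ [1, 2], and all have $\nu\le n/3$. Hence $(3-o(1))k\le g(k)\le 8k+1$. No upper bound on $f$ could give this, because $f(k)=\Omega(k\log k)$ by a result of Alon reported in [15].

### 1.4 Complexity of computing the inversion number

Alon et al. [1] decide whether a tournament of order $n$ has inversion number at most $k$ in time $O(n^2)$, with a hidden constant that is doubly exponential in $k$. The tools behind Theorem 1.1 give a much smaller dependence on $k$.

**Theorem 1.5.** *Given a tournament $T$ of order $n$ and an integer $k$, one can find a decycling family of size at most $k$, or conclude that there is none, in time $2^{O(k\log k)}n^{O(1)}$.*

When $k$ is unbounded, we obtain what is, to our knowledge, the first constant-factor approximation.

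**Theorem 1.6.** *There is a randomized polynomial-time algorithm which, given a tournament $T$, returns a decycling family of expected size at most $105\operatorname{inv}(T)$.*

We also derive a randomized kernel with $O(k^2)$ vertices (Corollary 6.2).

## 2 Properties of pairings

In this section, we describe the inversion number of a tournament by pairing up its in-neighbourhoods. We use the following facts from [4].

**Proposition 2.1.** *Let $D$ be an oriented graph of order $n$.*

1. *No subdigraph of $D$ has a larger inversion number than $D$.*
2. *$\operatorname{inv}(D)\le \operatorname{inv}(D-v)+2$ for every vertex $v$.*
3. *$D$ is a spanning subdigraph of a tournament with the same inversion number.*
4. *If $n\ge2$, then $\operatorname{inv}(D)\le n-2$.*

All linear algebra is over $\mathbb F=\mathbb F_2$. We write $\mathbf 1_X$ for the indicator vector of $X$, and $e_v=\mathbf 1_{\{v\}}$.

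A symmetric matrix $M$ indexed by $V(D)$ is **decycling** if reversing the arcs $uv$ with $M_{uv}=1$ makes $D$ acyclic. A family $(X_i)$ is decycling exactly when $\sum_i \mathbf 1_{X_i}\mathbf 1_{X_i}^{\top}$ is. Thus $D$ has a decycling matrix of rank at most $\operatorname{inv}(D)$. This viewpoint is developed in [14, 7]. The next theorem takes us back from matrices to families.

**Theorem 2.2** (Lempel [11]). *Let $M$ be a symmetric matrix of rank $r$. The least number of matrices $\mathbf 1_X\mathbf 1_X^\top$ summing to $M$ is $r+1$ if $M$ is non-zero with zero diagonal, and $r$ otherwise. Such a shortest sum can be found in polynomial time.*

Let $T$ be a tournament with vertex set $V$, where $|V|=n$. A **signed ordering** $\sigma$ is an ordering $(v_1,\dots,v_n)$ of $V$ together with a **sign** $d_v\in\mathbb F$ for each vertex. Its matrix $M_\sigma$ has the signs on the diagonal, and has a $1$ in position $uv$, for $u\neq v$, when the arc between $u$ and $v$ is backward. The matrices $M_\sigma$ are precisely the decycling matrices of $T$. The **rank** of $\sigma$ is that of $M_\sigma$.

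Give each vertex $v$ two **ports** $v^-$ and $v^+$, and add two more ports $s$ and $t$. Let $\Omega$ be the set of these $2n+2$ ports. Each port has a **point** in $\mathbb F^V$:
$$p(v^-)=\mathbf 1_{N^-(v)},\qquad p(v^+)=\mathbf 1_{N^-[v]},\qquad p(s)=0,\qquad p(t)=\mathbf 1_V .$$
The **vector** of a pair of ports $\gamma=\{a,b\}$ is $p(\gamma)=p(a)+p(b)$. For a set $B$ of pairs, let $W(B)$ be the span of their vectors and let $\operatorname{rk}(B)=\dim W(B)$. A **pairing** is a partition of $\Omega$ into $n+1$ pairs. The pairs $\{s,t\}$ and $\{v^-,v^+\}$, for $v\in V$, are the **links**. Note that $p(\{v^-,v^+\})=e_v$.

In a signed ordering $\sigma$, the **entry** of $v$ is $v^-$ if $d_v=0$ and $v^+$ otherwise. The other port of $v$ is its **exit**. We regard $s$ as the exit of $v_0$ and $t$ as the entry of $v_{n+1}$. For $0\le i\le n$, the **gap** $\gamma_i$ is the pair formed by the exit of $v_i$ and the entry of $v_{i+1}$.

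The gaps form a pairing $P_\sigma$. A pairing arises in this way if and only if it forms a single cycle with the links. This encoding of signed orderings is borrowed from the breakpoint graph of Bafna and Pevzner [3].

**Lemma 2.3.** *Let $\rho_i$ be the row of $v_i$ in $M_\sigma$, and put $\rho_0=\rho_{n+1}=0$. Then $p(\gamma_i)=\rho_i+\rho_{i+1}$. In particular, the vectors of the gaps sum to zero, and $W(P_\sigma)$ is the row space of $M_\sigma$.*

*Proof.* For $u\ne v_i$, we have $\rho_i(u)=1$ when exactly one of "$u$ dominates $v_i$" and "$u$ precedes $v_i$" holds. Hence the entry of $v_i$ has point $\rho_i+\mathbf 1_{\{v_1,\dots,v_{i-1}\}}$, and its exit has point $\rho_i+\mathbf 1_{\{v_1,\dots,v_i\}}$. These formulas also hold for $t$ and $s$ respectively. Adding the two points of $\gamma_i$ gives the result. ∎

Differences between consecutive vertices also appear in Mao's work [12] on path-reversed tournaments. What matters here is that $p(\gamma)$ does not depend on $\sigma$. We can therefore compare different orderings, and use pairings that come from no ordering.

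Let $\pi:\mathbb F^\Omega\to\mathbb F\times\mathbb F^V$ be the linear map with $\pi(e_a)=(1,p(a))$. It is onto, since its image contains $(1,0)$ and every $(0,e_v)$. The next lemma shows that $\ker\pi$ is a self-dual code, in the spirit of Bouchet's isotropic systems [9].

**Lemma 2.4.** *For every $c\in\ker\pi$ there are $\alpha\in\mathbb F$ and $\xi\in\mathbb F^V$ such that $c_a=\alpha+\xi\cdot p(a)$ for all ports $a$.*

*Proof.* Put $n_v=\mathbf 1_{N^-(v)}$. Since $T$ is a tournament,
$$\sum_{a\in\Omega}p(a)p(a)^\top=\mathbf 1_V\mathbf 1_V^\top+\sum_{v\in V}\big(n_ve_v^\top+e_vn_v^\top+e_ve_v^\top\big)=0 .$$
The diagonal of this identity gives $\sum_a p(a)=0$, and $|\Omega|$ is even. So $\pi\pi^\top=0$, which means that the row space of $\pi$ lies in $\ker\pi$. Both spaces have dimension $n+1$, so they are equal. ∎

The following exchange lemma is our main tool.

**Lemma 2.5.** *Let $Q$ be a pairing, let $B$ be a set of disjoint pairs, and let $y=\operatorname{rk}(B)-\operatorname{rk}(B\cap Q)$. There is a pairing $R\supseteq B$ such that*
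$$\operatorname{rk}(R)\le \operatorname{rk}(Q)+2y-\tfrac12|B\setminus Q|.$$

*Proof.* Consider the multigraph on $\Omega$ whose edges are the pairs of $B$ and the pairs of $Q$. It has $n+1-|B|$ path components, whose ends are the ports not covered by $B$. Its other components are cycles. Each of them is either a doubled pair of $B\cap Q$ or contains at least two pairs of $B\setminus Q$. So there are at most $n+1-\frac12|B\setminus Q|$ components. Let $R$ consist of $B$ and, for each path, the pair of its ends.

Let $S\subseteq\mathbb F^\Omega$ be the space of vectors with even weight on every component. Then $\dim S\ge n+1+\frac12|B\setminus Q|$. Since $S$ is spanned by the indicator vectors of the edges, $\dim\pi(S)=\operatorname{rk}(B\cup Q)\le \operatorname{rk}(Q)+y$.

Choose $y$ pairs of $B$ whose vectors, together with $W(B\cap Q)$, span $W(B)$. Let $C$ be the space of all $c\in S\cap\ker\pi$ that are constant on each of these $y$ pairs. Then
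$$\dim C\ge n+1+\tfrac12|B\setminus Q|-\operatorname{rk}(Q)-2y .$$

Let $c\in C$ and take $\xi$ as in Lemma 2.4. The vector $c$ is constant on a pair $\gamma$ if and only if $\xi\cdot p(\gamma)=0$. This holds for the chosen pairs. It also holds for the pairs of $B\cap Q$, because they are components. By linearity it holds for every pair of $B$. As $c$ has even weight on each path, it therefore agrees on the two ends of the path.

So $c$ is a sum of indicator vectors of pairs of $R$. Since $\pi(c)=0$, it records a linear relation among the $n+1$ vectors of these pairs. Consequently $\operatorname{rk}(R)\le n+1-\dim C$. ∎

**Corollary 2.6.** *Any two pairings $P$ and $Q$ satisfy $|P\setminus Q|\le 2(\operatorname{rk}(P)+\operatorname{rk}(Q))$.*

*Proof.* Apply Lemma 2.5 with $B=P$. Then $R=P$ and $y\le\operatorname{rk}(P)$. ∎

A decycling family of $T-v$ **extends** to $T$ if adding $v$ to some of its members gives a decycling family of $T$.

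**Lemma 2.7.** *Suppose that a decycling family of $T-v$ of size at most $k$ does not extend to $T$. Let $P$ be a pairing, and let $\gamma\in P$ contain exactly one port of $v$. Then there is a pairing $Q$ with $\operatorname{rk}(Q)\le k+1$ and $p(\gamma)\notin W(P\cap Q)$.*

*Proof.* Let $(X_i)$ be the family, and let $\sigma'$ be the signed ordering of $T-v$ with matrix $M'=\sum_i\mathbf 1_{X_i}\mathbf 1_{X_i}^\top$. Let $Q$ consist of $P_{\sigma'}$ and the link of $v$. The points of $T-v$ are obtained from those of $T$ by deleting the coordinate $v$. So $\operatorname{rk}(Q)\le k+1$ by Lemma 2.3.

Write $\gamma=\{a,b\}$, where $\{a,a'\}$ is the link of $v$. Let $\{b,b'\}$ be the gap of $\sigma'$ containing $b$. Insert $v$ in this gap, with the sign for which the two new gaps are $\gamma$ and $\{a',b'\}$. This gives a signed ordering $\sigma$ of $T$ whose matrix $M$ has $M'$ as a principal submatrix.

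Assume that the row of $v$ in $M$ is the sum of the rows of some set $I\subseteq V\setminus\{v\}$. Add $v$ to those $X_i$ for which $|X_i\cap I|$ is odd. For $w\ne v$, the number of members containing both $v$ and $w$ then has parity $\sum_{u\in I}M'_{uw}=M_{vw}$. So the family extends, a contradiction.

Hence some linear form is $1$ on the row of $v$ and $0$ on all other rows. By Lemma 2.3, it is $1$ on $p(\gamma)$ and $0$ on the vector of every gap of $\sigma$ other than the two new ones. Since $\gamma\in P$, neither $\{a,a'\}$ nor $\{b,b'\}$ belongs to $P$. The form therefore vanishes on $W(P\cap Q)$. ∎

## 3 Order of inversion-critical tournaments

In this section, we prove Theorem 1.1.

### 3.1 The upper bound

Let $T$ be a $k$-inversion-critical tournament of order $n$. Among all pairings, choose $P$ with minimum rank $q$. By Lemma 2.3, $q\le k$. The links of the vertices have independent vectors, so $P$ contains at most $q+1$ links. Let $B_0$ be the set of the other pairs of $P$.

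We construct sets $B_0\supset B_1\supset\cdots$ until we reach the empty set. Suppose that $B_i\ne\emptyset$ and pick $\gamma\in B_i$. As $\gamma$ is not a link, it contains exactly one port of some vertex $v$. By criticality, $T-v$ has a decycling family of size at most $k-1$, and this family cannot extend to $T$. Lemma 2.7 gives a pairing $Q$ with $\operatorname{rk}(Q)\le k$ and $p(\gamma)\notin W(P\cap Q)$.

Set $B_{i+1}=B_i\cap Q$ and $y_i=\operatorname{rk}(B_i)-\operatorname{rk}(B_{i+1})$. Then $y_i\ge1$. Apply Lemma 2.5 to $Q$ and $B_i$. The resulting pairing has rank at least $q$, so
$$|B_i\setminus B_{i+1}|\le 2(k-q)+4y_i .$$

The $y_i$ sum to at most $q$, so there are at most $q$ steps. Hence $|B_0|\le 2q(k-q)+4q$. Since $n+1\le |B_0|+q+1$, we obtain
$$n\le q(2k+5-2q)\le\frac{(k+2)(k+3)}2 .$$
The last inequality holds because the integers $2q$ and $2k+5-2q$ sum to $2k+5$. ∎

### 3.2 The lower bound

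As $m_1=3$, we may write $k=2c+\varepsilon$ with $c\ge1$ and $\varepsilon\in\{0,1\}$. Put $c'=c+\varepsilon$. Define
$$I_1=[c],\qquad I_l=[c]\setminus\{l\}\quad(2\le l\le c),\qquad I_{c+1}=\{c+1\}\quad(\text{only if }\varepsilon=1).$$
The vectors $\mathbf 1_{I_l}$ form a basis of $\mathbb F^{c'}$.

Let $J_1,\dots,J_{c'}$ be consecutive intervals of integers, with $|J_l|=|I_l|+4$ for $l\le c$ and $|J_{c+1}|=3$ if $\varepsilon=1$. We denote their union by $\{0,\dots,N\}$ and call its elements **positions**. Let $\delta:\mathbb F^{c'}\to\mathbb F^{\{0,\dots,N\}}$ be the linear map with $\delta(\mathbf 1_{I_l})=\mathbf 1_{J_l}$. It preserves the parity of the weight, so each $\delta(e_i)$ has odd weight.

The tournament $T_k$ has vertex set $U\cup X$, where $U=\{u_1,\dots,u_N\}$ and $X=\{x_1,\dots,x_{c'}\}$. Within $U$ and within $X$, arcs go from smaller to larger index. The vertex $x_i$ dominates $u_h$ if and only if
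$$\delta(e_i)_0+\dots+\delta(e_i)_{h-1}=1 .$$
For example, $T_2$ is the tournament $V_5$ of [4].

**Lemma 3.1.** $\operatorname{inv}(T_k)\ge k$.

*Proof.* Let $\sigma$ be any signed ordering of $T_k$. Let $\sigma_0$ be its restriction to $U$, with matrix $M_0$ of rank $j$. Let $b_i\in\mathbb F^U$ be the row of $x_i$ in $M_\sigma$, restricted to $U$. Thus $b_i(u)=1$ when exactly one of "$x_i$ dominates $u$" and "$x_i$ precedes $u$" holds.

Let $Y$ be the space of all $\lambda\in\mathbb F^{c'}$ for which $\sum_i\lambda_ib_i$ lies in the row space of $M_0$, and put $y=\dim Y$. The rows of $M_\sigma$ indexed by $U$ have rank $j+c'-y$. The rows indexed by $X$ add at least $c'-y$ to this rank, as one sees by restricting to the columns of $U$. Hence
$$\operatorname{rank}M_\sigma\ge j+2(c'-y).\tag{1}$$

Let $I\subseteq[c']$ be the union of the supports of the vectors in $Y$. The ordering $(u_1,\dots,u_N)$ of $T_k\langle U\rangle$, with all signs zero, has rank $0$. Let $\gamma_0,\dots,\gamma_N$ be its gaps. Call a position $h$ **clean** if $\gamma_h$ is a gap of $\sigma_0$ and $\sigma$ places no $x_i$ with $i\in I$ in that gap. By Corollary 2.6, at most $2j+|I|$ positions are not clean.

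We claim that $\delta(\lambda)_h=0$ whenever $\lambda\in Y$ and $h$ is clean. For $z\in\mathbb F^U$, put $z(u_0)=z(u_{N+1})=0$. The vector of $\gamma_h$ in $T_k\langle U\rangle$ is zero. So Lemma 2.3 applied to $\sigma_0$, together with the symmetry of $M_0$, gives $z(u_h)=z(u_{h+1})$ for every $z$ in the row space of $M_0$. On the other hand,
$$b_i(u_h)+b_i(u_{h+1})=\delta(e_i)_h\qquad\text{for all } i\in I.$$
For $0<h<N$, this holds because $u_h$ and $u_{h+1}$ lie on the same side of $x_i$. For $h=0$, it holds because $u_1$ precedes $x_i$. For $h=N$, it holds because $x_i$ precedes $u_N$ and $\delta(e_i)$ has odd weight. Taking $z=\sum_i\lambda_ib_i$ proves the claim.

Let $L$ be the set of indices $l$ such that $\mathbf 1_{I_l}$ occurs in the expansion of some vector of $Y$ in our basis. Then $|L|\ge y$ and $I\subseteq\bigcup_{l\in L}I_l$. By the claim, no position of $J_l$ is clean when $l\in L$. Therefore
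$$\sum_{l\in L}|J_l|\le 2j+\sum_{l\in L}|I_l| ,$$
which gives $j\ge 2y-\varepsilon$. By (1), $\operatorname{rank}M_\sigma\ge 2c'-\varepsilon=k$. ∎

**Lemma 3.2.** *At least $c^2+3c+1$ vertices $v$ of $T_{2c}$ satisfy $\operatorname{inv}(T_{2c}-v)\le 2c-1$.*

*Proof.* The $c$ vertices of $X$ do, by Proposition 2.1(2). We show that $u_h$ does whenever $h-1$ and $h$ lie in the same interval $J_l$. There are $\sum_l(|I_l|+3)=(c+1)^2$ such vertices.

As $|J_l|\ge5$, there are consecutive positions $h'-1,h'$ in $J_l\setminus\{h-1,h\}$. Order $U$ by index, and regard position $r$ as the place between $u_r$ and $u_{r+1}$. Put the vertices $x_i$ with $i\in I_l$ at the $|I_l|$ remaining positions of $J_l$, one at each. Put the rest of $X$ anywhere.

With $b_i$ as above, $\sum_{i\in I_l}b_i(u_r)$ is the parity of the number of elements of $\{h-1,h,h'-1,h'\}$ smaller than $r$. So
$$\sum_{i\in I_l}b_i=e_{u_h}+e_{u_{h'}} .$$

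Now delete $u_h$. Give sign $1$ to $u_{h'}$ and to one $x_i$ with $i\in I_l$, and sign $0$ to all other vertices. Let $M$ be the resulting decycling matrix, and let $z=\sum_{i\in I_l}e_{x_i}$.

Consider the bilinear form of $M$ on the subspace with basis $\{z\}\cup\{e_u: u\in U\setminus\{u_h\}\}$. Its only non-zero entries form an all-ones block on $\{z,e_{u_{h'}}\}$, so it has rank $1$. The subspace has codimension $c-1$, so $\operatorname{rank}M\le 1+2(c-1)$. Since $M$ has a non-zero diagonal entry, Theorem 2.2 completes the proof. ∎

*Proof of the lower bound in Theorem 1.1.* By Lemma 3.1 and Proposition 2.1(2), $\operatorname{inv}(T_{2c})=2c$. A minimal subtournament with this inversion number is $2c$-inversion-critical, and it contains every vertex counted in Lemma 3.2. Thus $m_{2c}\ge c^2+3c+1$.

By construction, $T_{2c+1}$ is the dijoin of $T_{2c}$, a single vertex and $\vec C_3$, in that order. Its inversion number is therefore at most $2c+1$, and equality holds by Lemma 3.1. It drops when we delete a vertex of the triangle or a vertex counted in Lemma 3.2. Thus $m_{2c+1}\ge c^2+3c+4$. In both cases, $m_k>(k+2)^2/4$. ∎

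## 4 Inversion number of dijoins of many oriented graphs

The aim of this section is to prove Theorem 1.3. We begin with a lemma on a single factor.

Let $T$ be a tournament with vertex set $V$. Cut a signed ordering of $T$ into $y$ non-empty intervals, called **runs**. A gap is **inner** if it lies between two vertices of the same run, and **outer** otherwise. Colour each port of the $y+1$ outer gaps red or blue, with $s$ red and $t$ blue. Let $G$ be the span of the vectors of the inner gaps, and put
$$A=G+\operatorname{span}\{p(a): a\text{ red}\},\qquad B=G+\operatorname{span}\{p(a)+\mathbf 1_V: a\text{ blue}\}.$$

**Lemma 4.1.** *If $T$ is not transitive, then $\dim A+\dim B\ge\operatorname{inv}(T)+1$.*

*Proof.* Put $w=\dim(A+B)$. Since $G\subseteq A\cap B$, we have $\dim A+\dim B\ge w+\dim G$.

A **rearrangement** is a signed ordering obtained by permuting and reversing runs, where reversing a run also changes its signs. All rearrangements have the same inner gaps. The vector of a monochromatic pair of ports lies in $A+B$, and that of a bichromatic pair lies in $\mathbf 1_V+A+B$.

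Call a run red, blue or mixed according to the colours of its two coloured ports. Place the red runs first. Follow them by the mixed runs, oriented alternately from red to blue and from blue to red. Insert the blue runs after the first mixed run, or at the end if there is none.

This rearrangement $\sigma$ has at most one bichromatic outer gap. The vectors of its gaps sum to zero, so they all lie in $A+B$. Hence $\sigma$ has rank at most $w$, and $\operatorname{inv}(T)\le w+1$. This proves the lemma if $\dim G\ge2$.

**Case 1:** $\dim G=1$. By Theorem 2.2, we are done if some rearrangement of rank at most $w$ has a non-zero sign.

If $\sigma$ has a bichromatic outer gap, then $\mathbf 1_V\in A+B$. So every rearrangement has rank at most $w$, and we may reverse a run if necessary. Assume now that all outer gaps of $\sigma$ are monochromatic.

If $y\ge2$, two outer gaps have the same colour. Reversing everything between them keeps all outer gaps monochromatic and changes some sign. One of these two rearrangements is as required.

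If $y=1$, the vectors of the two outer gaps are congruent modulo $G$. So $A=B$ and $\dim A+\dim B=2w$. For $w\ge2$, this is at least $w+2\ge\operatorname{inv}(T)+1$. For $w=1$, the matrix $M_\sigma$ is symmetric of rank $1$, so $\sigma$ has a non-zero sign.

**Case 2:** $G=0$. By Lemma 2.3, the vertices of a run have equal rows in $M_\sigma$. So $T$ is obtained from a tournament of order $y\ge3$ by substituting transitive tournaments for its vertices. Inverting unions of runs and using Proposition 2.1(4), we get $\operatorname{inv}(T)\le y-2$.

The points of the two coloured ports of a run sum to the indicator vector of that run. These $y$ independent vectors lie in $A+B+\operatorname{span}\{\mathbf 1_V\}$. Hence $w\ge y-1\ge\operatorname{inv}(T)+1$. ∎

*Proof of Theorem 1.3.* By Proposition 2.1(1) and (3), we may assume that the $D_i$ are tournaments. Let $T$ be their dijoin, put $V_i=V(D_i)$, and let $\sigma$ be a signed ordering of $T$ of rank at most $\operatorname{inv}(T)$.

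Give **level** $i$ to the ports of the vertices of $V_i$, level $0$ to $s$, and level $\ell+1$ to $t$. The point of a port of level $i$ is all-ones on $V_j$ for $j<i$ and zero on $V_j$ for $j>i$. On $V_i$, it is the point of the same port in $D_i$. So the vector of a gap with levels $i\le j$ vanishes on $V_h$ unless $i\le h\le j$.

Let $A_i$ be spanned by the restrictions to $V_i$ of the vectors of the gaps whose higher level is $i$. Define $B_i$ in the same way from the gaps whose lower level is $i$. Either way of grouping the gaps gives a block triangular matrix, so
$$\operatorname{rk}(P_\sigma)\ge\sum_{i=1}^\ell\dim A_i\qquad\text{and}\qquad \operatorname{rk}(P_\sigma)\ge\sum_{i=1}^\ell\dim B_i .$$

Now restrict $\sigma$ to $V_i$, and take as runs the maximal intervals of $\sigma$ contained in $V_i$. Colour a port at the end of a run red if its partner in $P_\sigma$ has a lower level, and blue otherwise. The spaces $A$ and $B$ of Lemma 4.1, applied to $D_i$, are then exactly $A_i$ and $B_i$. Adding the two inequalities gives $2\operatorname{inv}(T)\ge\sum_i(\operatorname{inv}(D_i)+1)$. ∎

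## 5 Inversion number of oriented graphs with few disjoint cycles

The idea behind Theorem 1.4 is that a shortest directed cycle, however long, can be separated from the other vertices at bounded cost.

**Lemma 5.1.** *Let $C$ be a shortest directed cycle of an oriented graph $D$. There is a symmetric matrix $M$ of rank at most $8$, with $M_{uv}=0$ whenever $u,v\notin V(C)$, such that after reversing the arcs $uv$ with $M_{uv}=1$, the set $V(C)$ induces an acyclic digraph and no arc leaves it.*

*Proof.* Write $C=(c_0,\dots,c_{L-1},c_0)$, with indices modulo $L$. By minimality, $C$ has no chord. If a vertex $v\notin V(C)$ has an in-neighbour $c_i$ and an out-neighbour $c_j$, then minimality also gives $j\in\{i+1,i+2\}$. It follows that all neighbours of such a vertex on $C$ lie among three consecutive vertices of $C$.

Choose vectors $a(c_i)\in\mathbb F^4$ with first coordinate $1$ so that any three consecutive ones are distinct. This can be done greedily, since there are eight candidates and each choice must avoid at most four. Three distinct vectors with first coordinate $1$ are linearly independent. Put $a(v)=0$ for $v\notin V(C)$.

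For $v\notin V(C)$, choose $b(v)\in\mathbb F^4$ such that $a(c_i)\cdot b(v)$ is $1$ when $c_iv$ is an arc and $0$ when $vc_i$ is an arc. If $v$ has no out-neighbour on $C$, take $(1,0,0,0)$. If it has no in-neighbour on $C$, take $0$. Otherwise, $b(v)$ exists by linear independence.

Finally, choose $b(c_0)$ with $a(c_1)\cdot b(c_0)=1$ and $a(c_{L-1})\cdot b(c_0)=0$, and put $b(c_i)=0$ for $i\neq0$. The matrix
$$M_{uv}=a(u)\cdot b(v)+a(v)\cdot b(u)$$
has rank at most $8$ and vanishes when $u,v\notin V(C)$. It reverses exactly the arc $c_0c_1$ and the arcs leaving $V(C)$. ∎

*Proof of Theorem 1.4.* Put $D_1=D$. As long as $D_i$ is not acyclic, let $C_i$ be a shortest directed cycle of $D_i$ and put $D_{i+1}=D_i-V(C_i)$. This produces at most $\nu(D)$ cycles. Let $M_i$ be the matrix given by Lemma 5.1 for $C_i$ in $D_i$, extended by zeros, and let $M=\sum_iM_i$.

On the arcs of $D_i$ with an end in $C_i$, the matrix $M$ agrees with $M_i$. Suppose that a directed cycle remains after reversing the arcs prescribed by $M$. It meets some $C_i$, because the last digraph of the sequence is acyclic and unchanged. For the least such $i$, the cycle lies in $V(D_i)$, contradicting Lemma 5.1.

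So $M$ is a decycling matrix of rank at most $8\nu(D)$, and Theorem 2.2 applies. ∎

## 6 Complexity results

### 6.1 Deciding whether $\operatorname{inv}(T)\le k$

The following reduction rule uses greedily chosen disjoint bases, like the sparse connectivity certificates of Nagamochi and Ibaraki [13].

**Lemma 6.1.** *Let $T$ be a tournament of order $n>2r(r+k+1)$, given with a signed ordering $\sigma$ of rank at most $r$. In polynomial time, one can find a vertex $v$ such that every decycling family of $T-v$ of size at most $k$ extends to $T$.*

*Proof.* Put $w=2(r+k+1)$. For $i=1,\dots,w$, let $B_i$ be a maximal set of gaps with independent vectors, chosen among the gaps not yet used. At most $wr$ gaps are used, so some gap $\gamma$ remains, and $p(\gamma)\in W(B_i)$ for every $i$. Let $v$ be a vertex with a port in $\gamma$.

If some family does not extend, Lemma 2.7 gives a pairing $Q$ of rank at most $k+1$ with $p(\gamma)\notin W(P_\sigma\cap Q)$. Then $P_\sigma\setminus Q$ contains $\gamma$ and meets every $B_i$. So $|P_\sigma\setminus Q|>w$, contradicting Corollary 2.6. ∎

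Deleting $v$ from $\sigma$ does not increase the rank. The rule can thus be repeated until at most $2r(r+k+1)$ vertices remain.

*Proof of Theorem 1.5.* We use iterative compression [16]: we add the vertices one at a time and maintain a decycling family of size at most $k$. When a vertex $x$ arrives, we add the sets $N^+[x]$ and $N^+(x)$ to the family, which makes $x$ a sink. This gives a signed ordering $\sigma$ of rank at most $k+2$. By Lemma 6.1, we reduce the current tournament to one of order $O(k^2)$.

By Corollary 2.6, every signed ordering of rank at most $k$ of the reduced tournament is obtained from $\sigma$ by cutting at most $4k+4$ gaps, and then permuting and reversing the pieces. There are $2^{O(k\log k)}$ possibilities, and we apply Theorem 2.2 to each.

If none gives a family of size at most $k$, then $\operatorname{inv}(T)>k$. Otherwise we restore the deleted vertices in reverse order, trying at most $2^k$ extensions for each. ∎

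### 6.2 Approximating the inversion number

*Proof of Theorem 1.6.* If $T$ is transitive, return the empty family. Otherwise proceed as follows.

1. Colour the ports independently and uniformly with three colours. Let $S_j$ be the span of the vectors $(1,p(a))$ over the ports $a$ of colour $j$.
2. **Select** the pair $\{a,b\}$ if, for some $j$, some coset of $S_j$ contains $(1,p(x))$ for exactly the two ports $x=a$ and $x=b$.
3. Discard every selected pair that meets another one. The remaining pairs form paths and cycles with the links. Discard one selected pair from each cycle.
4. Join the paths into a single cycle by adding new pairs. This defines a signed ordering. Apply Theorem 2.2 to its matrix.

For the analysis, fix a signed ordering $\sigma$ of rank $r\le\operatorname{inv}(T)$. All gaps below are gaps of $\sigma$. A gap $\gamma$ is **$j$-loose** if $(0,p(\gamma))\notin S_j$. Let $L_j$ be the number of $j$-loose gaps, and let $L=L_1+L_2+L_3$.

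**Claim 1:** $\mathbb E[L]\le 24r$.

*Proof.* We use the sampling argument of Karger, Klein and Tarjan [10]. Fix $j$ and reveal the colours gap by gap. Call a gap *new* if its vector is not spanned by those of the earlier gaps with both ports coloured $j$. A new gap has both ports coloured $j$ with probability $1/9$, and this happens at most $r$ times. So the expected number of new gaps is at most $9r$. A $j$-loose gap is new and does not have both ports coloured $j$. Hence $\mathbb E[L_j]\le 8r$. ◊

**Claim 2:** *At most $L$ selected pairs are not gaps, and at most $L+6r$ gaps are not selected.*

*Proof.* The pairs selected through a colour $j$ are disjoint. If one of them is not a gap, then both its ports belong to $j$-loose gaps. So there are at most $L_j$ such pairs.

Every gap avoids some colour. Suppose that $h$ gaps avoid colour $j$, and consider the quotient of $\mathbb F\times\mathbb F^V$ by $S_j+(\{0\}\times W(P_\sigma))$. The two ports of a gap have the same image, and this image is zero if the gap meets colour $j$. We have factored out a space of dimension at most $(n+1-h)+r$. As $\pi$ is onto, the images of the $h$ gaps span a space of dimension at least $h-r$.

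Hence all but at most $2r$ of these $h$ gaps have a non-zero image shared by no other gap. Each such gap is selected unless it is $j$-loose. Summing over $j$ proves the claim. ◊

In Step 3, at most $2L$ gaps are discarded for meeting another selected pair. Every cycle contains a selected pair that is not a gap, unless it contains all the gaps. So at most $L+1$ further gaps are discarded.

The final pairing therefore has at most $4L+6r+1$ pairs outside $P_\sigma$, and its rank is at most $4L+7r+1$. By Theorem 2.2 and Claim 1, the expected size of the returned family is at most $103r+2\le105\operatorname{inv}(T)$. ∎

**Corollary 6.2.** *There is a randomized polynomial-time algorithm which, given a tournament $T$ and a positive integer $k$, either rejects or returns a subtournament $T'$ of order $O(k^2)$ such that $\operatorname{inv}(T')\le k$ if and only if $\operatorname{inv}(T)\le k$. If $\operatorname{inv}(T)\le k$, it rejects with probability at most $1/2$.*

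*Proof.* Run the algorithm of Theorem 1.6, and reject if the family has more than $210k$ members. Otherwise apply Lemma 6.1 repeatedly with $r=210k$. Markov's inequality gives the bound on the probability. ∎
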